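\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\e{{\mathbb E}}
\def\p{{\mathbb P}}
\def\z{{\mathbb Z}}
\def\ee{\mathrm{e}}
\def\EE{\mathscr{E}}
\def\Var{\mathrm{Var}}
\def\Cov{\mathrm{Cov}}

\begin{document}

\centerline{\large\bf Large level sets of branching Brownian motion and}
\medskip
\centerline{\large\bf Gaussian free fields from one moment inequality}

\bigskip\bigskip

{\leftskip=1truecm \rightskip=1truecm \small

\noindent{\slshape\bfseries Summary.} We give a short proof of the large
deviation theorem of A\"{\i}d\'ekon, Hu and Shi for level sets of branching
Brownian motion. The upper and the lower bound come from the same elementary
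$L^p$ inequality, through Markov's and H\"older's inequalities respectively.
No earlier theorem on branching Brownian motion is used. The argument also
proves their theorem for the two-dimensional discrete Gaussian free field,
using only the covariance of the field.

}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}
\label{s:intro}

In branching Brownian motion (BBM), particles move on the real line as standard
Brownian motions, and each is replaced by two particles at rate $1$. All motions
and lifetimes are independent, and at time $0$ there is a single particle, at
the origin.

Write $N(t,x)$ for the number of particles lying in $[xt,\infty)$ at time $t$.
Its typical size is $\ee^{(1-x^2/2)t+o(t)}$ if $0<x<2^{1/2}$
(Biggins~\cite{biggins}). If $x>2^{1/2}$, it is non-zero only with probability
$\ee^{-(x^2/2-1)t+o(t)}$ (Chauvin and Rouault~\cite{chauvin-rouault}). The
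probability of an abnormally large value was predicted by Derrida and
Shi~\cite{derrida-shi}, who needed it for BBM with selection, and was
established by A\"{\i}d\'ekon, Hu and Shi~\cite{ahs}.

\begin{theorem}[\cite{ahs}]
\label{t:bbm}
If $x>0$ and $(1-\frac{x^2}{2})^+<a<1$, then
$$
\lim_{t\to\infty}\frac1t\log\p\big(N(t,x)\ge\ee^{at}\big)=-I(a,x),
\qquad\text{with}\quad I(a,x):=\frac{x^2}{2(1-a)}-1 .
$$
\end{theorem}

In \cite{ahs}, the two bounds have separate proofs. The lower bound applies the
theorems of Chauvin--Rouault and of Biggins along a trajectory with two slopes.
The upper bound discretizes time and space, and compares the particles following
each discrete path with an inhomogeneous Galton--Watson process. Zhang and
Luo~\cite{zhang-luo} extended this scheme to branching random walks.

The work closest to ours is that of Chen and Ma~\cite{chen-ma}, who found an
exact asymptotic equivalent of the probability, a finer result than Theorem
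\ref{t:bbm}. Their first step is the shortest earlier route to the upper bound
that we know of. They control $N(t,x)$ by the additive martingale of parameter
$\theta=2(1-a)/x$, and then invoke the power tail of the martingale limit
(Liu~\cite{liu}; Chen, de Raph\'elis and Ma~\cite{cdm}). By this route, Theorem
\ref{t:bbm} rests on three substantial results: the tail of the martingale limit,
the large deviations of the maximum, and the growth rate of typical level sets.

The proof below needs none of the three. We borrow the martingale and its
parameter from \cite{chen-ma}, and the two-slope trajectory from \cite{ahs}. The
tail theorem is replaced by a crude bound on one moment, which takes a few lines
to prove. Our main observation is that this same bound also gives the
\emph{lower} bound: all that has to be added is the computation of two
expectations.

Section \ref{s:ineq} contains the moment inequality, and Section \ref{s:bbm}
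deduces Theorem \ref{t:bbm} from it. Section \ref{s:gff} treats the companion
theorem of \cite{ahs} for the Gaussian free field in the same way.

\section{An inequality for the additive martingale}
\label{s:ineq}

Let $\mathscr{N}_t$ be the set of particles alive at time $t$. For
$u\in\mathscr{N}_t$ and $r\le t$, let $X_u(r)$ be the position at time $r$ of $u$
or of its ancestor. The cardinality $\#\mathscr{N}_t$ is geometric with mean
$\ee^t$, and given the genealogy, each $X_u$ is distributed as a standard
Brownian motion $B$. Hence, for measurable $F\ge0$,
\begin{equation}
\e\sum_{u\in\mathscr{N}_t}F(X_u(r),\,r\le t)=\ee^t\,\e F(B(r),\,r\le t).
\label{many-to-one}
\end{equation}

Fix $0<\theta<2^{1/2}$ and put $p:=2/\theta^2>1$. For a centred Gaussian random
variable $U$, write $\EE(U):=\exp(\theta U-\frac{\theta^2}{2}\Var\,U)$. By the
choice of $p$,
\begin{equation}
\e[\EE(U)]=1,\qquad \e[\EE(U)^p]=\ee^{(p-1)\Var\,U}.
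\label{lognormal}
\end{equation}
The additive martingale is
$$
W_t:=\ee^{-t}\sum_{u\in\mathscr{N}_t}\EE(X_u(t)),
$$
and $\e(W_t)=1$ by \eqref{many-to-one}. We write $\|\cdot\|_p$ for the norm of
$L^p(\p)$.

\begin{proposition}
\label{p:moment}
For all $t\ge0$, we have $\|W_t\|_p\le1+2^p\,t$.
\end{proposition}

It is classical that $(W_t)$ is bounded in $L^q$ for $q<p$, and the method of
splitting at the first branching goes back to Kahane and
Peyri\`ere~\cite{kahane-peyriere}; see also \cite{liu}. At the critical exponent
$p$ the method is particularly quick, because the linear terms cancel.

\bigskip

\noindent{\it Proof of Proposition \ref{p:moment}.} If $y\ge z\ge0$, then
$(y+z)^p-y^p\le p(2y)^{p-1}z$. So for all $y,z\ge0$,
$$
(y+z)^p\le y^p+z^p+p2^{p-1}(y^{p-1}z+yz^{p-1}).
$$
Let $Y,Y'\ge0$ be i.i.d.\ with mean $1$. Since
$\e(Y^{p-1})\le\|Y\|_p^{p-1}$, we get
\begin{equation}
\e[(Y+Y')^p]\le2\,\|Y\|_p^p+p2^p\,\|Y\|_p^{p-1}.
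\label{split}
\end{equation}

Let $m(t):=\e(W_t^p)\ge1$ and $f(t):=\e[(W_t+W_t')^p]$, where $W'$ is an
independent copy of $W$. By \eqref{lognormal}, the weight $\ee^{-r}\EE(B(r))$ of
one particle at time $r$ has $p$-th moment $\ee^{-r}$. Minkowski's inequality,
applied given the genealogy, then shows that $m(t)\le\e[(\#\mathscr{N}_t)^p]$, so
$m$ and $f$ are locally bounded.

If the first branching occurs at time $r\le t$, then $W_t$ is distributed as
$\ee^{-r}\EE(B(r))\,(W_{t-r}+W'_{t-r})$, with $B$, $W$, $W'$ independent. If it
occurs after time $t$, then $W_t$ is the weight of one particle. Thus
$$
m(t)=\ee^{-2t}+\int_0^t\ee^{-2r}f(t-r)\,\mathrm{d}r
=\ee^{-2t}\Big(1+\int_0^t\ee^{2r}f(r)\,\mathrm{d}r\Big).
$$
So $m$ is locally absolutely continuous, and by \eqref{split},
$$
m'=f-2m\le p2^p\,m^{1-1/p}\qquad\text{a.e.}
$$
In other words, $(m^{1/p})'\le2^p$ a.e. Since $m(0)=1$, the proposition is
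proved.\qed

\section{Proof of Theorem \ref{t:bbm}}
\label{s:bbm}

We first fix the parameters. The trajectory to keep in mind has slope $\beta$
during a fraction $\sigma$ of the time, and slope $\theta$ afterwards.

\begin{lemma}
\label{l:param}
Let $x>0$, $(1-\frac{x^2}{2})^+<a<1$ and $I:=I(a,x)$. Set
$$
\theta:=\frac{2(1-a)}{x},\qquad p:=\frac{2}{\theta^2},\qquad
\beta:=\frac2\theta,\qquad \sigma:=1-\frac{a}{1-\theta^2/2}.
$$
Then $0<\theta<2^{1/2}$, $0<\sigma<1$, and
\begin{gather}
1+\tfrac{\theta^2}{2}-\theta x=a-\tfrac Ip,
\label{id1}\\
\sigma\beta+(1-\sigma)\theta=x,\qquad
\sigma(1-\tfrac{\beta^2}{2})=-I,\qquad
(1-\sigma)(1-\tfrac{\theta^2}{2})=a.
\label{id2}
\end{gather}
\end{lemma}

\noindent{\it Proof.} Let $\rho:=1-a-\frac{\theta^2}{2}$. Then
$p\rho=p(1-a)-1=I>0$. Hence $\theta^2<2$ and
$\sigma=\frac{\rho}{\rho+a}\in(0,1)$. As $\theta x=2(1-a)$, the left-hand side of
\eqref{id1} is $a-\rho$. Finally, $\sigma(1-\frac{\theta^2}{2})=\rho$.
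Multiplying this by $\beta$ gives $\sigma(\beta-\theta)=x-\theta$, and
multiplying it by $p$ gives $\sigma(\frac{\beta^2}{2}-1)=I$. The last identity is
the definition of $\sigma$.\qed

\subsection{Upper bound}

Since ${\bf 1}_{\{y\ge xt\}}\le\ee^{\theta(y-xt)}$, identity \eqref{id1} gives
$N(t,x)\le\ee^{(a-I/p)t}\,W_t$. By Proposition \ref{p:moment},
\begin{equation}
\|N(t,x)\|_p\le(1+2^pt)\,\ee^{(a-I/p)t}.
\label{norm}
\end{equation}
Markov's inequality for $N(t,x)^p$ now yields
$\p(N(t,x)\ge\ee^{at})\le(1+2^pt)^p\,\ee^{-It}$.\qed

\subsection{Lower bound}
\label{subs:lb}

Markov's inequality can be reversed if a large enough part of the expectation is
carried by an event of probability at most $\ee^{-It}$. This is the content of
the following variation on the Paley--Zygmund argument.

\begin{lemma}
\label{l:reverse}
Let $p>1$, and let $a$ and $I$ be real numbers. Let $0\le S\le Z$ be random
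variables depending on a parameter $t\to\infty$, such that
$$
\|Z\|_p\le\ee^{(a-I/p)t+o(t)},\qquad
\p(S>0)\le\ee^{-It+o(t)},\qquad
\e(S)\ge\ee^{(a-I)t+o(t)}.
$$
Then $\p(Z\ge\ee^{bt})\ge\ee^{-It+o(t)}$ for every $b<a$.
\end{lemma}

\noindent{\it Proof.} We have
$S\le\ee^{bt}\,{\bf 1}_{\{S>0\}}+Z\,{\bf 1}_{\{Z\ge\ee^{bt}\}}$. By H\"older's
inequality,
$$
\e(S)\le\ee^{bt}\,\p(S>0)+\|Z\|_p\,\p(Z\ge\ee^{bt})^{1-1/p}.
$$
As $b<a$, the first term on the right is at most $\frac12\e(S)$ for large $t$.
Therefore
$\p(Z\ge\ee^{bt})^{1-1/p}\ge\e(S)/(2\|Z\|_p)\ge\ee^{-(1-1/p)It+o(t)}$.\qed

\bigskip

Take $Z:=N(t,x)$, $s:=\sigma t$ and
$$
S:=\#\big\{u\in\mathscr{N}_t:\ X_u(s)\ge\beta s,\ \
X_u(t)-X_u(s)\ge\theta(t-s)\big\}.
$$
The first identity in \eqref{id2} shows that $S\le Z$. If $S>0$, some particle
lies in $[\beta s,\infty)$ at time $s$. Recall that
$\p(B(r)\ge vr)=\ee^{-v^2r/2+o(r)}$ for fixed $v>0$. By \eqref{many-to-one} and
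the other two identities in \eqref{id2},
\begin{align*}
\p(S>0)&\le\ee^s\,\p(B(s)\ge\beta s)=\ee^{-It+o(t)},\\
\e(S)&=\ee^s\,\p(B(s)\ge\beta s)\cdot\ee^{t-s}\,\p(B(t-s)\ge\theta(t-s))
=\ee^{(a-I)t+o(t)}.
\end{align*}
With \eqref{norm}, these are the hypotheses of Lemma \ref{l:reverse}. So whenever
$(1-\frac{x^2}{2})^+<b<a<1$,
$$
\liminf_{t\to\infty}\frac1t\log\p\big(N(t,x)\ge\ee^{bt}\big)\ge-I(a,x).
$$
Fix $b$ and let $a\downarrow b$. The right-hand side tends to $-I(b,x)$, and
Theorem \ref{t:bbm} is proved.\qed

\section{Application to the discrete Gaussian free field}
\label{s:gff}

Let $V_N:=\{1,\dots,N\}^2$, and let $\partial V_N$ consist of the sites of $V_N$
having a coordinate equal to $1$ or $N$. Let $(R_i)$ be simple random walk on
$\z^2$, started from $u$ under $\p_u$, and let $\tau$ be its hitting time of
$\partial V_N$. The Gaussian free field (GFF) is the centred Gaussian vector
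$(\Phi(v),\,v\in V_N)$ with covariance
$G_N(u,v):=\e_u\sum_{i<\tau}{\bf 1}_{\{R_i=v\}}$; it vanishes on $\partial V_N$.
With $\gamma:=(2/\pi)^{1/2}$, its level sets are
$$
\mathscr{H}_N(\eta):=\{v\in V_N:\ \Phi(v)\ge2\gamma\eta\log N\}.
$$
For $0<\eta<1$, they typically have $N^{2(1-\eta^2)+o(1)}$ elements
(Daviaud~\cite{daviaud}). The following theorem is proved in \cite{ahs} for
$\eta<1$, a restriction which plays no role here.

\begin{theorem}
\label{t:gff}
If $\eta>0$ and $(1-\eta^2)^+<a<1$, then as $N\to\infty$,
$$
\p\big(\#\mathscr{H}_N(\eta)\ge N^{2a}\big)=N^{-J(a,\eta)+o(1)},
\qquad\text{with}\quad J(a,\eta):=\frac{2\eta^2}{1-a}-2 .
$$
\end{theorem}

The proof in \cite{ahs} uses the Markov property of the field on many scales,
Daviaud's theorem, and a truncated second moment. We use instead two textbook
facts. Below, $|\cdot|$ is the supremum norm on $\z^2$.

\begin{fact}[Lawler~\cite{lawler}, Section 1.6]
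\label{f:green}
The potential kernel $\mathfrak{a}$ of the walk satisfies
$\mathfrak{a}(z)=\gamma^2\log(1+|z|)+O(1)$ uniformly in $z\in\z^2$, and
$G_N(u,v)=\e_u[\mathfrak{a}(R_\tau-v)]-\mathfrak{a}(u-v)$ for
$u,v\in V_N\setminus\partial V_N$.
\end{fact}

\begin{fact}[Kahane's convexity inequality \cite{kahane}; see also \cite{rv}]
\label{f:kahane}
Let $(U_i)$ and $(U'_i)$ be finite centred Gaussian vectors with
$\Cov(U_i,U_j)\le\Cov(U'_i,U'_j)$ for all $i,j$. Then
$\|\sum_i\EE(U_i)\|_p\le\|\sum_i\EE(U'_i)\|_p$.
\end{fact}

To match the notation of Section \ref{s:bbm}, put
$$
t:=2\log N,\qquad x:=2^{1/2}\eta,\qquad X_v:=2^{1/2}\,\Phi(v)/\gamma .
$$
Then $Z:=\#\mathscr{H}_N(\eta)=\#\{v\in V_N:X_v\ge xt\}$, and Theorem \ref{t:gff}
says that $\p(Z\ge\ee^{at})=\ee^{-I(a,x)t+o(t)}$. Let $I$, $\theta$, $p$,
$\beta$, $\sigma$ be as in Lemma \ref{l:param}.

In Fact \ref{f:green}, we always have $1+|R_\tau-v|\le N$, and we have
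$1+|R_\tau-v|\ge\frac N4$ if $v$ lies in
$V_N^*:=V_N\cap[\frac N4,\frac{3N}{4}]^2$. So there is a constant $c>0$ such that
for all large $N$,
\begin{align}
\Cov(X_u,X_v)&\le2\log\frac{N}{1+|u-v|}+c,\qquad u,v\in V_N,
\label{cov-ub}\\
\Cov(X_u,X_v)&\ge2\log\frac{N}{1+|u-v|}-c,\qquad u,v\in V_N^*.
\label{cov-lb}
\end{align}
[If $u$ or $v$ is on $\partial V_N$, the covariance is $0$ and \eqref{cov-ub} is
trivial.]

\subsection{Upper bound}

Here is the substitute for Proposition \ref{p:moment}. Comparing with a tree, and
separating boxes by parity, are standard devices in the theory of multiplicative
chaos initiated in \cite{kahane}.

\begin{lemma}
\label{l:gff}
As $N\to\infty$, we have
$\big\|\sum_{v\in V_N}\EE(X_v)\big\|_p\le\ee^{t+O(t^{1/2})}$.
\end{lemma}

\noindent{\it Proof.} We begin with a tree. Attach to the finite binary words,
the empty word included, independent centred Gaussian variables of variance
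$\log2$. For $w\in\{0,1\}^n$, let $Y_w$ be the sum of the variables attached to
the $n$ prefixes of $w$ of lengths $0,\dots,n-1$. Let
$M_n:=2^{-n}\sum_{w\in\{0,1\}^n}\EE(Y_w)$ and $\mu_n:=\|M_n\|_p$, so that
$\mu_0=1$. The variable $M_{n+1}$ is distributed as
$\frac12\EE(\xi)(M_n+M_n')$, where $M'_n$ is a copy of $M_n$, $\xi$ is centred
Gaussian with variance $\log2$, and the three are independent. By
\eqref{lognormal}, \eqref{split} and convexity,
$$
\mu_{n+1}^p=\tfrac12\,\e[(M_n+M'_n)^p]\le\mu_n^p+p2^{p-1}\mu_n^{p-1}
\le(\mu_n+2^{p-1})^p .
$$
Hence $\mu_n\le1+2^{p-1}n$.

Now let $k:=\lceil(\log_2N)^{1/2}\rceil$, $K:=2^k$ and $n:=2k^2$. Then
$N\le K^k$, $k=O(t^{1/2})$ and $t\le n\log2\le t+O(k)$. For $v\in V_N$, write
each coordinate of $v-(1,1)$ with $k$ digits in base $K$. List the $k$ pairs of
digits, the most significant first, and write each digit with $k$ bits. This
defines an injection $v\mapsto w(v)$ of $V_N$ into $\{0,1\}^n$. Sort the sites
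into at most $4^k$ classes according to the parities of their $2k$ digits.

Let $u\ne v$ be in the same class, and suppose that their lists first differ at
the $(j+1)$-th pair, where $0\le j<k$. In one of the two coordinates, the
$(j+1)$-th digits then differ by at least $2$, so $|u-v|\ge K^{k-j-1}$. On the
other hand, $w(u)$ and $w(v)$ share their first $2kj$ bits, so
$\Cov(Y_{w(u)},Y_{w(v)})\ge2j\log K$. With $\kappa:=2\log K+c$, it follows from
\eqref{cov-ub} that
$$
\Cov(X_u,X_v)\le2(j+1)\log K+c\le\Cov(Y_{w(u)},Y_{w(v)})+\kappa .
$$
We also have $\Var\,X_v\le t+c\le\Var\,Y_{w(v)}+\kappa$. Let $\zeta$ be a centred
Gaussian variable of variance $\kappa$, independent of $(Y_w)$. For each class
$\mathscr{C}$, Fact \ref{f:kahane} and \eqref{lognormal} give
$$
\Big\|\sum_{v\in\mathscr{C}}\EE(X_v)\Big\|_p
\le\Big\|\sum_{v\in\mathscr{C}}\EE(\zeta+Y_{w(v)})\Big\|_p
\le\|\EE(\zeta)\|_p\,2^n\mu_n
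\le\ee^\kappa\,2^n(1+2^{p-1}n).
$$
The last expression is $\ee^{t+O(k)}$. Summing over the classes costs a factor at
most $4^k$, which proves the lemma.\qed

\bigskip

Since $\Var\,X_v\le t+c$, we have
${\bf 1}_{\{X_v\ge xt\}}\le\ee^{\theta^2(t+c)/2-\theta xt}\,\EE(X_v)$. By Lemma
\ref{l:gff} and \eqref{id1},
\begin{equation}
\|Z\|_p\le\ee^{(a-I/p)t+o(t)}.
\label{norm-gff}
\end{equation}
Markov's inequality gives $\p(Z\ge\ee^{at})\le\ee^{-It+o(t)}$.\qed

\subsection{Lower bound}

Let $s:=\sigma t$ and $L:=\lfloor N^{1-\sigma}\rfloor$. As $L=o(N)$, for large
$N$ we can choose disjoint squares $D\subset V_N^*$, each made of $L\times L$
sites, which together contain at least $N^2/5$ sites. There are at most
$N^2/L^2=O(\ee^s)$ of them. The average $X_D:=L^{-2}\sum_{v\in D}X_v$ takes the
place of the ancestor at time $s$. Set
$$
S:=\sum_D\sum_{u\in D}
{\bf 1}_{\{X_D\ge\beta s,\ X_u-X_D\ge\theta(t-s)\}},
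$$
so that $S\le Z$ by \eqref{id2}.

The following estimates are uniform in $D$ and $u\in D$. There are at most $8r$
sites at distance $r\ge1$ from $u$, and $r\log\frac Lr\le L$, so
$$
0\le\frac1{L^2}\sum_{v\in D}\log\frac{L}{1+|u-v|}
\le\frac1{L^2}\Big(\log L+\sum_{r=1}^{L-1}8r\log\frac Lr\Big)\le9 .
$$
Averaging \eqref{cov-ub} and \eqref{cov-lb} over $v\in D$, we obtain
$\Cov(X_u,X_D)=2\log\frac NL+O(1)=s+O(1)$. A second average, over $u$, gives
$\Var\,X_D=s+O(1)$. By the Gaussian tail bound and \eqref{id2},
$$
\p(S>0)\le\sum_D\p(X_D\ge\beta s)\le\ee^{s-\beta^2s/2+O(1)}=\ee^{-It+O(1)}.
$$

Since $\Var\,X_u=t+O(1)$, the Gaussian pair $(X_D,\,X_u-X_D)$ has covariance
matrix $\mathrm{diag}(s,\,t-s)+O(1)$. This matrix has determinant of order $t^2$
and inverse $\mathrm{diag}(\frac1s,\,\frac1{t-s})+O(t^{-2})$. Integrating the
density of the pair over the unit square with lower left corner
$(\beta s,\,\theta(t-s))$, and using \eqref{id2} again, we get
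$$
\e(S)\ge\frac{N^2}{5t}
\exp\Big(-\frac{\beta^2s}{2}-\frac{\theta^2(t-s)}{2}+O(1)\Big)
=\ee^{(a-I)t+o(t)}.
$$

In view of \eqref{norm-gff}, Lemma \ref{l:reverse} applies. It gives
$\p(Z\ge\ee^{bt})\ge\ee^{-I(a,x)t+o(t)}$ whenever $(1-\eta^2)^+<b<a<1$. Letting
$a\downarrow b$ as in Section \ref{subs:lb} completes the proof of Theorem
\ref{t:gff}.\qed

\begin{remark}
The GFF entered the proof only through \eqref{cov-ub} and \eqref{cov-lb}. Theorem
\ref{t:gff} therefore holds for every sequence of centred Gaussian fields on
$V_N$ satisfying these two inequalities, with or without a Markov property.
\end{remark}

\end{document}
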